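# Arbitrary spike trains and strange spiking attractors in suspended mirror optical cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the five-dimensional model of a Fabry-Perot cavity with radiation pressure and photothermal expansion spikes chaotically when the field is fast, the mirror weakly damped and the thermal response slow. On a whole interval of detunings, every sequence of large pulses and subthreshold cycles is performed by some solution. The width of this interval is bounded from below in terms of the ring-down of the mirror during one pulse. For a set of detunings of positive measure there is a strange attractor on which each pulse is followed by a prescribed number of subthreshold cycles. Both results follow from a return map derived from the equations of motion.

---

The length of an optical cavity with a movable mirror responds to the light that it stores [1]. Radiation pressure alone makes the cavity bistable [2] and can drive it into chaos [3]. Absorption adds a much slower response, the thermal expansion of the mirrors, which shortens the cavity while radiation pressure lengthens it. Together the two effects make the resonator excitable, much like a model neuron [4].

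Marino, Marin, Balle and Piro found numerically that an excitable system whose fast variable has inertia can fire irregularly without noise [5]. Large pulses then alternate with a varying number of small oscillations. Such trains were seen in a laser with optoelectronic feedback [6]. Marino and Marin observed them in a suspended mirror cavity and reproduced them by integrating a physical model [7]. They later related them to canards, that is, orbits that follow an unstable branch of equilibria of the fast motion [8]. For the minimal model of Ref. [5], Ciszak *et al.* computed an oscillating return map and identified an intermittent route to chaos [9].

To our knowledge, the evidence for chaos in these models is entirely experimental or numerical. Analytic results exist for other slow-fast systems, including bursters [10], food chains [11] and forced relaxation oscillators [12]. They rely on fast limit cycles, on a third time scale or on a second slow variable. The work nearest in method to ours is that of Carter and Champneys [13], who combined canard theory with Shilnikov's analysis [14] to locate the folds of a periodic orbit growing along a branch of fast foci. In this work we prove that the model of Ref. [7] generates every spike sequence and possesses strange spiking attractors.

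The model is

$$\dot a=1-[1-i(\delta+\phi+\theta)]a,\qquad \ddot\phi+\frac{\omega}{Q}\dot\phi+\omega^2\phi=\alpha|a|^2,\qquad \dot\theta=-\omega_{PH}(\theta+\beta|a|^2). \tag{1}$$

Here $a$ is the intracavity field and $\delta$ the cold-cavity detuning. The variables $\phi$ and $\theta$ are the mechanical and thermal length changes, with couplings $\alpha$ and $\beta$. The mechanical frequency $\omega$ and the thermal rate $\omega_{PH}$ are in units of the cavity decay rate, and $Q$ is the quality factor. We set

$$A=\alpha/\omega^2,\qquad \epsilon=\omega_{PH}/\omega,\qquad k=1/Q+\omega .$$

Let primes on dynamical variables denote derivatives in $\tau=\omega t$. With $y=\delta+\theta$, $x=y+\phi$ and $v=\phi'$, Eqs. (1) become

$$\omega a'=1-(1-ix)a,\quad x'=v+y',\quad v'=-\frac vQ-x+y+A|a|^2,\quad y'=\epsilon(\delta-y-\beta|a|^2). \tag{2}$$

We call the motion at $\epsilon=0$ *frozen*. Its equilibria form the curve $S$ given by $v=0$ and $y=h(x)$, where

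$$h(x)=x-AL(x),\qquad L(x)=1/(1+x^2).$$

For $A>8/(3\sqrt3)$ this curve has two nondegenerate folds, $x_1<-1/\sqrt3<x_2<0$, at levels $y_1>y_2$. They divide it into the branches $S_-$ ($x<x_1$), $S_0$ ($x_1<x<x_2$) and $S_+$ ($x>x_2$).

At the detuning $\delta_1=y_1+\beta L(x_1)$ the drift along $S$ is $y'=\epsilon G$, with

$$G(x)=x_1-x+(\beta-A)[L(x_1)-L(x)]. \tag{3}$$

Let $\beta\ge A$. Then $G>0$ on $S_-$. On $S_0$ and on the part of $S_+$ with $y\le y_1$ we have $A[L(x)-L(x_1)]\ge x-x_1>0$, so $G<0$ there. At $x_1$ the function $G$ has a simple zero, with slope $-\beta/A$. The slow flow $x'=\epsilon G/h'$ therefore passes from $S_-$ to $S_0$ at nonzero speed.

The orbits of interest make this passage, follow $S_0$ for a short distance and then fall off it. An orbit that falls on $S_-$ and drifts back to the fold performs a *subthreshold cycle*. An orbit that falls on $S_+$, follows it to $x_2$ and returns along $S_-$ performs a *spike*. Our subthreshold cycles will satisfy $|x-x_1|=O(k^{1/2})$. Since $L(x_1)<3/4<L(x_2)$, the intensity $|a|^2$ exceeds $3/4$ in every spike and in no subthreshold cycle.

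The sum of the mechanical and optical damping rates, and half its integral over a spike, are

$$\kappa(x)=\frac1Q-4A\omega\,xL(x)^3,\qquad R=\frac12\sum_\pm\int_{y_2}^{y_1}\frac{\kappa(x_\pm(y))}{|G(x_\pm(y))|}\,dy, \tag{4}$$

where $x_\pm(y)$ lies on $S_\pm$. To leading order in the exponent, the ringing of the mirror decays by $e^{-R/\epsilon}$ during one spike.

**Theorem.** *Fix $A>8/(3\sqrt3)$, $\beta\ge A$ and an integer $n\ge0$. There are $k_0,C>0$ with the following property. Suppose that $k\le k_0$, and that either $A\le1.705$ or $A\omega Q\le1/2$. Then for every sufficiently small $\epsilon>0$ there is a detuning $\delta_*=\delta_1+O(\epsilon)$ such that:*

*(i) Whenever*

$$|\delta-\delta_*|\le \exp[-(R+Ck^2)/\epsilon], \tag{5}$$

*every bi-infinite sequence of spikes and subthreshold cycles is performed by a solution of Eqs. (1), and every periodic sequence by a periodic solution. These solutions lie in a compact invariant set whose return map has topological entropy at least $\ln2$.*

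*(ii) For a set of $\delta$ of positive Lebesgue measure, exponentially close to $\delta_*$, Eqs. (1) have a strange attractor on which each spike is followed by exactly $n$ subthreshold cycles.*

By a strange attractor we mean the support of an ergodic invariant measure that has a positive Lyapunov exponent and gives the time averages for a set of initial conditions of positive five-dimensional volume.

In the proof, $c$ and $C$ are positive constants that depend only on $A,\beta,n$. The same holds for the constants implied by $\asymp$ and by $O(\cdot)$ of powers of $k$, $\omega$ or the distance $d$ introduced below. The terms "bounded", "exponentially small", $O(\epsilon)$ and $o(1)$ refer to $\epsilon\to0$ at fixed $Q$ and $\omega$. The letter $N$ denotes any factor $e^{Ck^3/\epsilon}$, so it absorbs its own powers and those of $1/\epsilon$. "Smooth" means differentiable to a fixed high order.

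We first reduce the dimension. For small $\omega$, Fenichel's theorem [15] gives a smooth, attracting, locally invariant manifold $a=a(x,v,y)$ over any fixed bounded region, with a smooth stable fibration. The required smallness of $\omega$ is independent of $\epsilon$ and $Q$. We work on this manifold.

At $\epsilon=0$ the field equation gives $a=(1-ix)^{-1}-i\omega v(1-ix)^{-3}+O(\omega^2)$, and hence $|a|^2=L+4\omega xL^3v+O(\omega^2)$. The remainder vanishes on $S$, because the manifold contains the equilibria. It is thus a multiple of $v$ plus a $v$-independent multiple of $y-h(x)$. The frozen motion consequently obeys

$$x''+[\kappa(x)+O(\omega^2)]\,x'+P(x,y)\,[h(x)-y]=0,\qquad P=1+O(\omega^2). \tag{6}$$

We claim that the damping in Eq. (6) is $\asymp k$ wherever we use it, so that $R\asymp k$. If $A\omega Q\le1/2$, this follows from $4xL^3<1.04$.

If $A\le1.705$, it suffices to show that the motion stays in $x\le-c$. Put $q=-x_1$, so that $A=(1+q^2)^2/(2q)$ and $1/\sqrt3<q<0.82$. At the level $y_1$ the potential difference between $x=0$ and the fold is, up to $O(\omega^2)$,

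$$\int_{x_1}^0(h-y_1)\,dx=A\left[\frac{q(1+2q^2)}{(1+q^2)^2}-\arctan q\right].$$

The bracket has derivative $q^2(1-3q^2)/(1+q^2)^3<0$, and at $q=0.82$ it equals $0.6874\ldots-0.6868\ldots>0$. Orbits released near $x_1$ therefore lack the energy to approach $x=0$. The orbit released at $x_2$ stays in $x<x_2$. This proves the claim.

The energy of Eq. (6) thus decreases. The two orbits leaving a saddle of $S_0$ at $x_1+d$, with $d$ small, converge to $S_+$ and to $S_-$. The second stays in a well of width $O(d)$. The orbit leaving the fold $x_2$ converges to $S_-$.

Set $\rho=Kk^2$, with $K$ a large constant. At distances in $x$ of at least $\rho/2$ from the folds, the points of $S_\pm$ are foci, with eigenvalues $\Lambda,\bar\Lambda$ and $\mathrm{Re}\,\Lambda=-\kappa/2+O(k^2)$. The saddles with $\rho\le x-x_1\le2k^{1/2}$ have unstable eigenvalue $\lambda\asymp(x-x_1)^{1/2}$.

Next we choose coordinates near the branches. Along the arcs of foci, and along any compact arc of $S_0$, the flow can be written respectively as

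$$\zeta'=M_\pm(y)\zeta,\qquad y'=\epsilon G_\pm(y), \tag{7}$$

$$z'=z[\lambda(y)+O(w)],\qquad w'=-\lambda_s(z,w,y)\,w,\qquad y'=\epsilon[G_0(y)+O(zw)]. \tag{8}$$

Here $\zeta\in\mathbb R^2\simeq\mathbb C$, $\lambda_s>0$, and $z>0$ points towards $S_+$. All coefficients are smooth in $\epsilon$ and $\delta$. For $\delta=\delta_1+O(\epsilon)$, and up to $O(\epsilon)$, the new $y$ is the old one, $G_\pm$ and $G_0$ equal $G$, and $M_\pm$ is multiplication by $\Lambda$.

Indeed, Fenichel's normal form [15] gives these equations up to terms $O(|\zeta|^2)$ in $\zeta'$ and $O(z^2)$ in $z'$. We remove them by the classical limit construction [16]. Cut off $G_\pm$ beyond the ends of the arc, let $U(\tau)$ be the propagator of the linear part, and replace $\zeta$ by $\lim_{\tau\to\infty}U(\tau)^{-1}\zeta(\tau)$. The $\tau$-derivative of $U^{-1}\zeta$ is $O(\|U^{-1}\|\|U\|^2)$, which decays exponentially because $\|U^{-1}\|\|U\|=e^{O(\epsilon\tau)}$. Differentiation in the initial data and parameters costs only powers of $\tau$ and factors $e^{O(\epsilon\tau)}$. The limit is therefore smooth, and it conjugates the flow to its linear part. The same limit in backward time, on $w=0$, linearizes $z$.

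We write $U_\pm$ for the propagators of Eq. (7) between two levels. Both of their singular values equal $\exp\int\mathrm{Re}\,\Lambda\,d\tau$ up to bounded factors. Their $\delta$-derivatives are at most $\|U_\pm\|$ times powers of $1/\epsilon$.

We now connect these charts across the folds, using four sections of constant $y$:

- $\Sigma_+$ on $S_+$, at $x=x_2+\rho$;
- $\Sigma_2$ on $S_-$, at $y=y_2+k^2$;
- $\Sigma_-$ on $S_-$, at $x=x_1-\rho$;
- $\Sigma$ on $S_0$, at $x=x_1+\rho$.

Let $F_2:\Sigma_+\to\Sigma_2$ and $F_1:\Sigma_-\to\Sigma$ be the transition maps. The *reference orbit* is the one through $\zeta=0$ on $\Sigma_+$. We denote by $\mu(\delta)$ its coordinate $z$ on arrival at $\Sigma$.

**Lemma 1.** *There is $\delta_*=\delta_1+O(\epsilon)$ with $\mu(\delta_*)=0$ and $|\partial_\delta\mu(\delta_*)|\ge1/N$. Within $1/N$ of the reference orbit and of $\delta_*$, the maps $F_1$ and $F_2$ are defined. There the inverses of their Jacobians, and their derivatives up to fourth order in the point and in $\delta$, are at most $N$.*

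*Proof.* Consider the arcs of $S$ within $2\rho$ of the folds, and the arc of $S_-$ between the level $y_2$ and $\Sigma_2$. By Eq. (6), every eigenvalue of the frozen Jacobian $J$ on these arcs has real part at most $Ck$ in modulus. By compactness there is a time $T$ with $\|e^{\pm TJ}\|\le e^{2CkT}$ on all of them. For small $\epsilon$, the time-$(\pm T)$ maps then have derivative at most $e^{3CkT}$ in a fixed neighbourhood of the arcs.

Call an orbit segment *short* if it lasts at most $Ck^2/\epsilon$ and stays in this neighbourhood except during one bounded time interval. On any part of a short segment, the linearized flow and its inverse are at most $N$. By Duhamel's formula the same holds for orbits and detunings within $1/N$. It also holds for the higher derivatives, which solve the same linear equation with sources made of lower derivatives. Our sections are crossed at speeds of order $\epsilon$, which costs only powers of $1/\epsilon$. The bounds on $F_1$ and $F_2$ therefore follow once both passages are shown to exist and to be short.

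Near each fold there is an attracting two-dimensional centre manifold with a smooth strong stable fibration. As in Ref. [17], projection along the fibres gives a planar slow-fast system with a nondegenerate fold. For such systems Krupa and Szmolyan proved the following [18].

(a) Suppose that the slow velocity is nonzero and leads to the fold. Then the attracting slow manifold leaves along the fast orbit, at a level within $O(\epsilon^{2/3})$ of that of the fold.

(b) Suppose that the slow velocity vanishes at the fold for $\delta=\delta_1$, with nonzero derivatives in the fast variable and in $\delta$, and that the slow flow crosses to the repelling side. Then the attracting and repelling slow manifolds extend to a section through the fold. Their gap there is $\epsilon\,\mathcal D(\sqrt\epsilon,(\delta-\delta_1)/\sqrt\epsilon)$, where $\mathcal D$ is smooth near $(0,0)$, $\mathcal D(0,0)=0$ and $\partial_2\mathcal D(0,0)\ne0$. When the gap vanishes, their blow-up charts show that the connecting orbit crosses this section at a speed of order $\epsilon$. Along it, $|y'|$ is of order $\epsilon|y-y_1|^{1/2}$ except during a time $O(\epsilon^{-1/2})$.

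By Eq. (3), case (a) holds at $x_2$ and case (b) at $x_1$. In both cases the time spent within a small distance $\rho_0$ of the fold is at most $\rho_0/\epsilon$ times a factor independent of $\rho_0$ and $\epsilon$. We choose $\rho_0$ so that this time is below $k^2/\epsilon$. The remaining parts of the arcs have length $O(k^2)$ and are covered at speed $|x'|\ge c\epsilon$. The jump from $x_2$ takes a bounded time. Both passages are thus short.

In particular, the bounds on $F_2$ hold for all $\delta=\delta_1+O(\epsilon)$. By Eq. (7), the reference orbit then meets $\Sigma_-$ at a point $\zeta_*(\delta)$ which, together with its $\delta$-derivatives, is at most $e^{-ck/\epsilon}$.

The continuation of the orbit $\zeta=0$ of $S_-$ projects to an attracting slow manifold of the planar system. The surface $z=0$ cuts the centre manifold in a repelling one. Different choices of slow manifolds are exponentially close, and the strong stable coordinate is exponentially small by the time the fold is reached. On the section through the fold, the signed distance from the reference orbit to the backward continuation of $z=0$ therefore equals the gap in (b), up to an error that is exponentially small together with its $\delta$-derivative.

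This distance has a zero $\delta_*=\delta_1+O(\epsilon)$, with slope of order $\sqrt\epsilon$. Transport to $\Sigma$ along a short segment changes the slope by a factor between $1/N$ and $N$. ∎

We can now compute the return map of $\Sigma$. Put $\gamma_j=2-2(2/3)^j$ and consider distances $d$ in the interval

$$D=[k^{\gamma_{n+2}},\,k^{1/2}].$$

They satisfy $d\gg k^2$. Let $z=\pm r$ be the exit sections of the chart (8), with $r$ small and independent of $\epsilon$. For $\delta=\delta_*$ and $w=0$, an orbit exits at the level $y_d=h(x_1+d)$ if it starts on $\Sigma$ with $|z|$ equal to

$$z_d=r\exp\Big(-\frac1\epsilon\int_\Sigma^{y_d}\frac{\lambda\,dy}{G_0}\Big).$$

This quantity is continuous and strictly decreasing in $d$, and

$$\epsilon\ln(1/z_d)\asymp d^{3/2}. \tag{9}$$

We introduce scaled variables by

$$z=\sigma z_de^{-u},\qquad w=e^{-c_1/\epsilon}W,\qquad \delta=\delta_*+e^{-R/(2\epsilon)}\Delta .$$

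Here $\sigma=\pm$, $|W|\le3$, $|\Delta|\le1$, and $u$ ranges over any fixed bounded interval. The number $c_1>0$ is small and independent of $\epsilon$.

**Lemma 2.** *The orbit starting at $(z,w)$ performs a spike if $\sigma=+$ and a subthreshold cycle if $\sigma=-$. It returns to $\Sigma$ at*

$$\tilde z=\mu(\delta)+B_\sigma(d)\,[f(u)+o(1)],\qquad \tilde W=o(1),\qquad f(u)=e^{pu}\cos(\nu u+\varphi). \tag{10}$$

*The errors tend to zero in $C^2$ as functions of $(u,W,\Delta)$, uniformly in $d\in D$. The phase $\varphi$ is independent of $(u,W,\Delta)$. The exponents are $p+i\nu=-\Lambda G_0/(\lambda G_\sigma)$, evaluated at $\epsilon=0$ and at the level $y_d$, so that $\nu\ne0$. The amplitudes are continuous in $d$ and satisfy*

$$\epsilon\ln(1/B_+)=R+O(k^2),\qquad \epsilon\ln(1/B_-)\asymp kd. \tag{11}$$

*Proof.* For $w=0$ and $\delta=\delta_*$, Eq. (8) gives the exit level $y_d+\epsilon uG_0/\lambda+O(\epsilon^2)$. In general, take $\xi=\ln|z|$ as the independent variable. Then $dy/d\xi=\epsilon[G_0/\lambda+O(w)]$, and $dw/d\xi$ is $w$ times a negative function. The right-hand sides have bounded derivatives, and the interval has length $O(1/\epsilon)$. Since $w$ is exponentially small and decays, the variational equations have a bounded propagator, and higher derivatives grow at most as powers of $1/\epsilon$. Thus $W$ and $\Delta$ change the exit point by an amount that is exponentially small in $C^2$.

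A fixed time later the orbit lies in the chart (7) of $S_\sigma$. This transition is smooth in $\epsilon$ and preserves $y$ at $\epsilon=0$. The orbit therefore lands at

$$\zeta=\zeta_0+o(1),\qquad y=\hat y+\epsilon[uG_0/\lambda+o(1)],$$

where $\hat y=y_d+O(\epsilon)$ is the landing level for $u=W=\Delta=0$. We have $\zeta_0\ne0$, because a frozen orbit cannot reach an equilibrium in finite time.

The signed time from the landing level to $\hat y$ is $-uG_0/(\lambda G_\sigma)+o(1)$. Let $U_\sigma$ be the propagator from $\hat y$ to $\Sigma_\sigma$ at $\delta=\delta_*$. By Eq. (7) the orbit meets $\Sigma_\sigma$ at

$$\zeta=U_\sigma\,[e^{(p+i\nu)u}\zeta_0+o(1)], \tag{12}$$

again in $C^2$. We have $\|U_\sigma\|\le e^{-ckd/\epsilon}$ and $kd\gg k^3$, so $N\|U_\sigma\|\to0$ and Lemma 1 applies.

Write $\tilde z=\mathcal F_\sigma(\zeta,\delta)$. Then $\mathcal F_-$ is the $z$ component of $F_1$, and $\mathcal F_+=\mathcal F_-\circ V\circ F_2$, where $V$ is the propagator from $\Sigma_2$ to $\Sigma_-$. By definition $\mathcal F_+(0,\delta)=\mu$. Since $\mathcal F_-(\zeta_*,\delta)=\mu$, the difference $\mathcal F_-(0,\delta)-\mu$ is at most $Ne^{-ck/\epsilon}$ in $C^2$.

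Let $\ell_\sigma=D_\zeta\mathcal F_\sigma(0,\delta_*)$. By Lemma 1, and because the singular values of $V$ are comparable, both $|\ell_-|$ and $|\ell_+|/\|V\|$ lie between $1/N$ and $N$. Each derivative of $D_\zeta\mathcal F_\sigma$ up to third order is at most $N|\ell_\sigma|$. For $\sigma=+$ this holds because every term retains a factor $V$ or a $\delta$-derivative of $V$. Taylor's formula now gives

$$\mathcal F_\sigma(\zeta,\delta)-\mathcal F_\sigma(0,\delta)=\ell_\sigma\zeta+\mathcal E,\qquad |\mathcal E|\le N|\ell_\sigma|\,\|U_\sigma\|\,\big(\|U_\sigma\|+e^{-R/(2\epsilon)}\big),$$

with the same bound for two derivatives of $\mathcal E$ in $(u,W,\Delta)$.

Inserting Eq. (12) yields the cosine in Eq. (10), with $B_\sigma=|\ell_\sigma U_\sigma||\zeta_0|$ and $\mathcal E=o(B_\sigma)$. Integrating $\mathrm{Re}\,\Lambda$ along the route gives Eq. (11). For $\sigma=-$ the route along $S_-$ lasts a time $\asymp d/\epsilon$. For $\sigma=+$ the parts of the integral (4) that it omits contribute $O(kd^2+k^3)=O(k^2)$. Since $kd\ll k$, the offset $\mathcal F_-(0,\delta)-\mu$ is $o(B_-)$.

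Finally, the reference orbit at $\delta_*$ follows $S_0$ for a time of order $1/\epsilon$ before reaching $\Sigma$, so its $w$ is exponentially small. By Lemma 1, $\tilde w$ differs from it by an exponentially small amount in $C^2$. Hence $\tilde W=o(1)$ if $c_1$ is small enough. ∎

We turn to part (i) of the theorem. Take $d=k^{1/2}$. By Eqs. (9) and (11), $z_d=o(B_\pm)$, because $k^{3/4}\gg k$. In the interval (5), with $C$ large, we also have $|\mu|\le N|\delta-\delta_*|=o(B_\pm)$.

For each sign $\sigma$ choose a bounded interval $I_\sigma$ of $u$ at whose ends the cosine in Eq. (10) equals $+1$ and $-1$. Given a periodic sequence $(\sigma_j)$, consider over one period the equations

$$\tilde z_{\sigma_j}(u_j,W_j)-\sigma_{j+1}z_de^{-u_{j+1}}=0,\qquad \tilde W_{\sigma_j}(u_j,W_j)-W_{j+1}=0, \tag{13}$$

on the box $u_j\in I_{\sigma_j}$, $|W_j|\le1$. The first expression has opposite signs on the two faces where $u_j$ is an end of $I_{\sigma_j}$. The second has opposite signs on the faces $W_{j+1}=\pm1$. By the Poincaré-Miranda theorem [19], continuous functions with these sign properties have a common zero. This zero is a periodic orbit with the prescribed sequence.

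Any sequence is a limit of periodic ones, so by compactness it is realized too. The points whose full orbits remain in the two disjoint rectangles form a compact invariant set, and the sign of $z$ maps it continuously onto the full two-symbol shift. This proves (i).

For part (ii), set $\sigma_0=\sigma_{n+1}=+$ and $\sigma_1=\dots=\sigma_n=-$. We choose the exit levels so that each cycle expands by a large but fixed factor $b$. Starting from $d_0\in D$, define $d_1,\dots,d_{n+1}$ by

$$z_{d_{j+1}}=B_{\sigma_j}(d_j)/b .$$

For small $\epsilon$, Eqs. (9) and (11) give $d_1\asymp k^{2/3}$, and $d_{j+1}\asymp(kd_j)^{2/3}$ for $j\ge1$. Hence $d_j\asymp k^{\gamma_j}$ for $1\le j\le n+1$, and these values lie in $D$ when $k$ is small. The continuous map $d_0\mapsto d_{n+1}$ of $D$ into itself has a fixed point, which we take as $d_0$.

We use $m=\mu/B_+(d_0)$ as the parameter. By Lemma 1, $|\partial_\delta\mu|\ge1/N$ and $|\partial_\delta^2\mu|\le N$ for $|\Delta|\le1$. On bounded intervals of $m$, the function $\Delta(m)$ is therefore a diffeomorphism onto its image and tends to zero in $C^2$. Moreover $B_+(d_0)=o(B_-(d_j))$. Up to errors $o(1)$ in $C^2$, the successive returns are

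$$\sigma_1e^{-u_1}=b\,[m+f_0(u_0)],\qquad \sigma_{j+1}e^{-u_{j+1}}=b\,f_j(u_j)\quad(1\le j\le n), \tag{14}$$

where $f_j$ is the function $f$ for $(\sigma_j,d_j)$.

The $f_j$ belong to a compact family that is independent of $b$ and $\epsilon$. In a fixed bounded interval we can thus choose a critical point $u_*$ of $f_0$ and a zero of each other $f_j$, all uniformly nondegenerate. Near its zero, the $j$th equation has a solution $u_j=\psi_j(u_{j+1})$. Its first derivative has exact order $1/b$, and its next two are $O(1/b)$. Equations (14) reduce to

$$m+f_0(u_0)=g(u_{n+1}),\qquad g=\sigma_1b^{-1}\exp(-\psi_1\circ\dots\circ\psi_n),$$

where the composition is the identity if $n=0$. By the chain rule, $g'$ has exact order $b^{-n-1}$, and $g''$ and $g'''$ are $O(|g'|)$.

We now rescale as in the theory of homoclinic tangencies [20]. With all functions evaluated at $u_*$, put

$$s=2g'/f_0'',\qquad u_0=u_*+sX,\qquad u_{n+1}=u_*+s\tilde X,\qquad m=g-f_0+sg'\chi .$$

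Taylor expansion and division by $sg'$ bring the full map over $n+1$ cycles to the form

$$\tilde X=X^2+\chi+O(b^{-n-1})+o(1),\qquad \tilde W=o(1), \tag{15}$$

in $C^2$ on $|X|,|W|,|\chi|\le3$. Both errors can be made as small as we wish, by first fixing $b$ large and then taking $\epsilon$ small.

Extending the theorem of Benedicks and Carleson, Berger proved the following [21]. Any family sufficiently $C^2$-close on this box to $(X,W)\mapsto(X^2+\chi,0)$ has an ergodic Sinai-Ruelle-Bowen measure for a set of $\chi$ near $-2$ of positive Lebesgue measure. This measure has a positive Lyapunov exponent and a basin of positive area.

We apply this result to Eq. (15). The return time is continuous on a compact set, so the measure lifts to an ergodic measure of the flow with a positive exponent. Its basin has positive volume in the three-dimensional manifold. The smooth stable fibration of that manifold gives it positive volume in five dimensions. Since $\chi\mapsto\delta$ is a diffeomorphism, part (ii) follows. ∎

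Because $u=\ln(z_d/|z|)$, Eq. (10) has the form of Shilnikov's map [14], although no orbit homoclinic to a saddle-focus was used. The stretching comes from the saddle branch and the rotation from the ringing of the mirror on the stable branches. Inertia is what makes $\nu$ nonzero, which accounts for its role in Ref. [5]. The proof used only Eq. (6), the shape of $h$, and the sign and simple zero of $G$. It therefore applies also to the inertial FitzHugh-Nagumo model of Refs. [5,9] at large inertia.

In conclusion, the competition between radiation pressure and thermal expansion provably produces every spike train, on an interval of detunings, and strange spiking attractors, on a set of detunings of positive measure. Both persist however slow the thermal response becomes. The result has two limitations. First, it is asymptotic: the couplings quoted in Ref. [7], $A=1.70$ and $\beta=17.5$, satisfy our hypotheses, but the value $\omega=1.2$ used there is not small, and we give no numerical thresholds for $k$ and $\epsilon$. Second, we have not shown that the erratic trains of part (i) lie on an attractor. On the attractors of part (ii) the order of the cycles is periodic, and the chaos lies in the times at which the orbit leaves the saddle branch. Proving that a single attractor can have both properties remains open.
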